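\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Banach's isometric conjecture in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov, Mamaev and Nordskova proved that a convex body in $\R^4$ whose sections by hyperplanes through the origin are pairwise linearly equivalent is a centered ellipsoid. We give a short elementary proof, with no symmetry or smoothness assumption. The main case is settled by one application of Stokes' formula on the $2$-sphere. Neither topological dynamics nor bundle or degree theory is needed.
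\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the case $n=3$ of a question of Banach \cite{Banach}.

\begin{problem}\label{problem}
Suppose that $2\le n<\dim V$ and that the $n$-dimensional subspaces of a real normed space $V$ are isometric to one another. Does the norm come from an inner product?
\end{problem}

Positive answers were found by Auerbach, Mazur and Ulam \cite{AMU} for $n=2$, by Dvoretzky \cite{Dvo} for $\dim V=\infty$, by Gromov \cite{Gro} for even $n$ and for $\dim V\ge n+2$, and by Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BHJM} for $n\equiv1\pmod 4$, $n\ne133$. Ivanov, Mamaev and Nordskova \cite{IMN} solved the case $n=3$. In 2026 Lu and Yang \cite{LY} treated all odd $n$, and their method was carried over to complex spaces in \cite{Dai}. A general solution was also announced in \cite{Zhang}.

Two sets are \emph{linearly equivalent} if some linear isomorphism between their linear spans takes one onto the other. We give a new proof of the main theorem of \cite{IMN}. By the parallelogram law, it answers Problem~\ref{problem} for $n=3$.

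\begin{theorem}\label{t:main}
If the intersections of a convex body $B\subset\R^4$ with the $3$-dimensional linear subspaces are pairwise linearly equivalent, then $B$ is an ellipsoid centered at $0$.
\end{theorem}

The proof uses basic convexity, calculus of Lipschitz functions, unique factorization of polynomials, and the classical Blaschke--Kakutani characterization of ellipsoids. It uses no result of the papers cited above.

\subsection*{Local and global approaches}
The proof in \cite{LY} is global. The equivalences between sections are organized into a principal bundle over a sphere, which is given a Lipschitz structure by means of moment tensors. Finiteness of the even homotopy groups of compact Lie groups and a regularization argument give a Lipschitz section of a pull-back of this bundle. The degree formula for Lipschitz maps then shows that certain powers of the norm are polynomials. For $n=3$ the pull-back can be omitted, because $\pi_2$ of a Lie group vanishes, but the other steps remain. The body is assumed symmetric in \cite{LY}, so that Theorem~\ref{t:main} follows with the help of Montejano's symmetry theorem \cite{Mon}, which is also used in \cite{IMN}. Our proof needs none of these tools. Unlike that of \cite{LY}, it is specific to $n=3$.

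We take the local approach of \cite{IMN}, which grew out of \cite{Iva}. From \cite{IMN} we borrow the operators $R_\la$ and their construction from equivalences nearest to the identity, the division into three cases, the leading ideas in the two degenerate cases, and the final appeal to Blaschke--Kakutani.

The main novelty is in the non-degenerate case. In \cite{IMN} it is handled by a flow on the boundary of the intersection body, studied with the theorems of Busemann, Poincar\'e--Bendixson and Poincar\'e--Hopf. We replace all of this by an integral formula. As in the classical proofs of rigidity of ovaloids by Blaschke and Herglotz, a function of constant sign turns out to have zero integral. The rest of the argument is shortened by working with a single identity that holds almost everywhere. This removes tangent cones, the differentiation of section volumes, and the need to prove that $R_\la$ is linear in $\la$.

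\subsection*{Organization of the paper}
Section~\ref{s:plan} reduces the theorem to two propositions. The first is proved in Section~\ref{s:R}. The second is proved in Section~\ref{s:deg} in the degenerate cases and in Section~\ref{s:nondeg} in the remaining case.

\section{Preliminaries and outline of the proof}\label{s:plan}

\subsection{Conventions and the position of the origin}
Planes and hyperplanes pass through $0$. A \emph{Minkowski norm} is a convex, positively $1$-homogeneous function that is positive away from $0$; it need not be even. It is \emph{Euclidean} if its square is a quadratic form. We write $\pd_v$ for the derivative along a vector $v$.

Recall that a locally Lipschitz function $f$ is differentiable almost everywhere (a.e.), and that its derivatives coincide with the distributional ones. In particular, one may integrate by parts, and $f$ is smooth if its gradient agrees a.e.\ with a smooth field. If the derivative of $f$ along a constant or linear vector field vanishes a.e., then $f$ is invariant under the flow of the field. Indeed, it is constant on almost every trajectory by Fubini's theorem, and on the others by continuity.

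From now on $B$ is as in Theorem~\ref{t:main}. The next lemma is needed only because the theorem says nothing about the position of the origin.

\begin{lemma}\label{l:origin}
The origin is an interior point of $B$.
\end{lemma}

\begin{proof}
Some section of $B$ is $3$-dimensional, so all of them are. If the lemma fails, $B$ lies on one side of a hyperplane $X$. Put $K=B\cap X$, pick $\nu\in B\setminus X$, and let $\mu\in X^*$ be positive somewhere on $K$. For $t>0$ the set $\{x\in X: x+t\mu(x)\nu\in B\}$ is a projection of a section, so it equals $G_tK$ for a linear map $G_t$. These sets are uniformly bounded and lie in $\{\mu\ge0\}$. Each relative interior point of $K$ with $\mu>0$ belongs to them for small $t$. Hence a partial limit of $G_t$ as $t\to0$ maps $K$ onto the $3$-dimensional set $K\cap\{\mu\ge0\}$.

By iteration, $K$ is linearly equivalent to $K\cap C$ for every polyhedral convex cone $C\subset X$ such that $\dim(K\cap C)=3$. If $C$ is generated by points of $K$, then $K\cap C$ generates $C$. Such a cone can have three edges or four, a contradiction.
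\end{proof}

Thus $B=\{\Psi\le1\}$ for a Minkowski norm $\Psi$ on $\R^4$.

\subsection{The two steps}
The first step differentiates the hypothesis with respect to the hyperplane.

\begin{prop}\label{p:R}
Let $X\subset\R^4$ be a hyperplane such that $\Psi$ is differentiable at almost every point of $X$, and let $\nu\notin X$. Put $\psi=\Psi|_X$ and $h=(\pd_\nu\Psi)|_X$. Then there are linear operators $R_\la\colon X\to X$, depending linearly on $\la\in X^*$, such that
\begin{equation}\label{e:R}
 d\psi_x(R_\la x)=\la(x)h(x)\qquad\text{for a.e.\ $x\in X$ and all $\la\in X^*$.}
\end{equation}
\end{prop}

The second step solves this equation.

\begin{prop}\label{p:rigid}
Let $\psi$ be a Minkowski norm on a $3$-dimensional space $X$. Suppose that \eqref{e:R} holds for a bounded measurable function $h$ and a linear family of operators $R_\la$. Then $\psi$ is Euclidean, or there is $w\in X$ such that $h=\pd_w\psi$ a.e.
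\end{prop}

\subsection{Deduction of Theorem~\ref{t:main} from the propositions}
We use the Blaschke--Kakutani theorem in the following form.

\begin{theorem}[{\cite{Kak}; \cite[Theorem 12.5]{Gru}}]\label{t:kak}
If every hyperplane of a real normed space of finite dimension at least $3$ is the range of a linear projection of norm one, then the norm is Euclidean.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\Psi$ is Euclidean on one hyperplane, it is Euclidean on all of them, and the parallelogram law finishes the proof.

Otherwise only the second alternative of Proposition~\ref{p:rigid} can occur. By Fubini's theorem and homogeneity, Proposition~\ref{p:R} applies to almost every hyperplane $X$. For such $X$ we get $\pd_{\nu-w}\Psi=0$ a.e.\ on $X$. By convexity, $\Psi(x+t(\nu-w))\ge\Psi(x)$ for all $t$ and almost all, hence all, $x\in X$. So the projection $\pi_X$ onto $X$ along $\nu-w$ satisfies $\Psi\circ\pi_X\le\Psi$. These projections are uniformly bounded, and by taking limits we obtain one for every hyperplane.

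By Theorem~\ref{t:kak}, the norm $\|x\|=\Psi(x)+\Psi(-x)$ is Euclidean. The projections $\pi_X$ do not increase it, so they are orthogonal. Taking $X=v^\perp$ gives $\Psi(x+tv)\ge\Psi(x)$ whenever $v\perp x$. Therefore the gradient of $\Psi$ is radial wherever it exists, and $\Psi/\|\cdot\|$ is constant.
\end{proof}

\section{Proof of Proposition~\ref{p:R}}\label{s:R}

Equation \eqref{e:R} is linear in the pair $(\la,R_\la)$. So it is enough to find $R_\la$ for each $\la$ in a basis of $X^*$ and extend by linearity. Fix $\la$. The section of $B$ by the hyperplane $\{x+t\la(x)\nu: x\in X\}$ is linearly equivalent to $B\cap X$. Hence there is a linear operator $G_t$ on $X$ with
\begin{equation}\label{e:G}
 \psi(G_tx)=\Psi(x+t\la(x)\nu),\qquad x\in X.
\end{equation}
Fix a norm on operators, and choose $G_t$ so as to minimize $\ep_t=\|G_t-I\|$ among the solutions of \eqref{e:G}. Note that if $\psi\circ A=\psi$, then $AG_t$ is another solution. Below, $t$ decreases to $0$.

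First, $\ep_t\to0$. Indeed, by \eqref{e:G} the operators $G_t$ are bounded, and any partial limit $G$ preserves $\psi$ and so is invertible. Along the corresponding sequence, $\ep_t\le\|G^{-1}G_t-I\|\to0$.

Second, $\ep_t=O(t)$. If not, then along some sequence $t/\ep_t\to0$ and $(G_t-I)/\ep_t$ tends to an operator $L$. Subtract $\psi(x)$ from \eqref{e:G} and divide by $\ep_t$. In the limit, $d\psi_x(Lx)=0$ a.e., so the operators $e^{sL}$ preserve $\psi$. Then $e^{-\ep_tL}G_t=I+o(\ep_t)$ solves \eqref{e:G}, contrary to minimality.

Consequently $(G_t-I)/t$ has a partial limit $R_\la$. Subtracting $\psi(x)$ from \eqref{e:G} and dividing by $t$, we obtain \eqref{e:R} at every point of $X$ where $\Psi$ is differentiable. \qed

\section{Degenerate cases of Proposition~\ref{p:rigid}}\label{s:deg}

Let $\psi$, $h$ and $R_\la$ be as in Proposition~\ref{p:rigid}. We begin with two normalizations, to be used in Section~\ref{s:nondeg}. Let $w_0\in X$ satisfy $\la(w_0)=\tr R_\la$ for all $\la$. Replacing $R_\la x$ by $R_\la x-\la(x)w_0$ and $h$ by $h-\pd_{w_0}\psi$ changes neither the hypothesis nor the conclusion, and makes the traces zero. Next, identify $X$ with $\R^3$ so that the positive definite matrix of second moments of $e^{-\psi}$ becomes the identity. Thus
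\begin{equation}\label{e:norm}
 \tr R_\la=0,\qquad \int_{\R^3}x_ix_j\,e^{-\psi(x)}\,dx=\delta_{ij}.
\end{equation}
We regard $\la$ as a vector, so that $\la(x)=\ip\la x$, and write $R_i=R_{e_i}$ for the standard basis $e_1,e_2,e_3$.

Define a cubic vector field $N$ and a quartic form $P$ by
\[
 N(x)=x_1\,(R_2x\times R_3x)+x_2\,(R_3x\times R_1x)+x_3\,(R_1x\times R_2x),\qquad P(x)=\ip{N(x)}x .
\]
By bilinearity,
\begin{equation}\label{e:cross}
 N(x)=R_\la x\times R_\mu x\qquad\text{whenever }\la\times\mu=x .
\end{equation}
For a.e.\ $x$ both factors are orthogonal to $\nabla\psi(x)$ by \eqref{e:R}, so $N(x)$ is a multiple of $\nabla\psi(x)$. Euler's identity $\ip{\nabla\psi(x)}x=\psi(x)$ determines the coefficient:
\begin{equation}\label{e:NP}
 N=P\,\nabla\log\psi\qquad\text{a.e.}
\end{equation}
The \emph{degenerate} cases are those in which $P$ has a zero other than the origin.

\subsection{$P$ vanishes identically}
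Here we use a condensed form of the factorization argument in \cite[\S5.1]{IMN}.

\begin{lemma}\label{l:zero}
If $P\equiv0$, then $h=\pd_w\psi$ a.e.\ for some $w$.
\end{lemma}

\begin{proof}
Consider the quadratic vector fields $V_i(x)=R_{e_i\times x}\,x$. They are orthogonal to $\nabla\psi$ a.e., and $\sum x_iV_i(x)=0$. Since $N\equiv0$ by \eqref{e:NP}, they are collinear at each point by \eqref{e:cross}.

We claim that $\sum a_iV_i\equiv0$ for some nonzero $a\in\R^3$. We may assume $V_1\not\equiv0$. Let $U$ be $V_1$ divided by the greatest common divisor of its components. Then $V_i=g_iU$ with rational functions $g_i$. As the components of $U$ have no common factor, the $g_i$ are polynomials, homogeneous of degree $2-\deg U$, and $\sum x_ig_i=0$. The field $U$ is not constant, because it is orthogonal to $\nabla\psi$ a.e.\ and $\psi$ is not constant on any line. The $g_i$ are not constants either, because $g_1\not\equiv0$ and $\sum x_ig_i=0$. So they are linear forms, and their coefficient matrix is skew-symmetric. A skew-symmetric $3\times3$ matrix is singular, which proves the claim.

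Thus $R_{a\times x}\,x=0$ for all $x$. Fix a nonzero $\la\perp a$. For $x\in\la^\perp\setminus\R a$ the vector $a\times x$ is a nonzero multiple of $\la$. Hence $R_\la$ vanishes on $\la^\perp$, that is, $R_\la x=\ip\la xw$ for some $w$. Substitute this in \eqref{e:R} and cancel $\ip\la x$.
\end{proof}

\subsection{$P$ vanishes on a line}
As in \cite[\S5.2]{IMN}, the first step is to see that $\psi$ is Euclidean on the planes containing this line.

\begin{lemma}\label{l:line}
If $P\not\equiv0$ and $P(z)=0$ for some $z\ne0$, then $\psi$ is Euclidean.
\end{lemma}

\begin{proof}
The field $\nabla\log\psi=N/P$ is odd. So $\log\psi(x)-\log\psi(-x)$ is constant on $\R^3\setminus\{0\}$, and being odd it is zero. Thus $\psi$ is even. Scale $z$ so that $\psi(\pm z)=1$.

For a.e.\ $x$, the function $f(t)=\log\psi(x+tz)$ satisfies
\[
 f'(t)=\frac{\ip{N(x+tz)}z}{P(x+tz)}\qquad\text{for a.e.\ }t .
\]
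The denominator has degree at most $3$ in $t$, since $P(z)=0$. The bound $|f'(t)|\le1/\psi(x+tz)$ shows that the fraction has no real poles and vanishes at infinity. It therefore has at most one pair of simple conjugate poles, and integration gives
\[
 f(t)=\alpha\log\bigl((t+b)^2+c^2\bigr)+\beta\arctan\frac{t+b}c+\gamma,\qquad c>0 .
\]
Since $f(t)-\log|t|\to0$ as $t\to\pm\infty$, we have $\alpha=\frac12$ and $\beta=\gamma=0$. So $F=\psi^2$ satisfies
\begin{equation}\label{e:F}
 F(x+tz)=t^2+2b(x)t+F(x),\qquad\text{where }\ 2b(x)=F(x+z)-F(x)-1 .
\end{equation}
By continuity this holds for all $x$ and $t$. The function $b$ is odd because $F$ is even. It is convex because $b(x)=\lim_{t\to+\infty}(\psi(x+tz)-t)$. Hence $b$ is a linear form, and $b(z)=1$.

By \eqref{e:F}, $\pd_z\log\psi=b/F$, so \eqref{e:NP} gives $\ip NzF=Pb$. The cubic form $\ip Nz$ therefore vanishes on $\ker b$ and equals $bQ$ for a quadratic form $Q$. Then $P=QF$, and \eqref{e:NP} becomes $2N=Q\nabla F$. It follows that
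\[
 F\,\nabla Q=\nabla P-2N .
\]
Since $Q\not\equiv0$, some component $\ell$ of $\nabla Q$ is a nonzero linear form. We have shown that $\ell F$ is a cubic form. It vanishes on $\ker\ell$, so it is divisible by $\ell$, and $F$ is a quadratic form.
\end{proof}

\section{Non-degenerate case}\label{s:nondeg}

Now assume that $P(x)\ne0$ for all $x\ne0$. By \eqref{e:NP}, $\psi$ is smooth away from $0$, with gradient parallel to $N(x)\ne0$. By \eqref{e:cross},
\begin{equation}\label{e:tangent}
 R_\la x\ne0\quad\text{and}\quad\ip{\nabla\psi(x)}{R_\la x}=0\qquad\text{for all nonzero $\la,x$ with $\la\perp x$.}
\end{equation}
The Hessian of $\psi$ at $x$ is positive semidefinite and annihilates $x$. Let $J(x)\ge0$ be the determinant of its restriction to $x^\perp$. If $J(x)>0$, then $\pd_v^2\psi(x)>0$ for all $v\notin\R x$. Put
\[
 \Theta(x,y)=\ip{\nabla\psi(x)}{R_{x\times y}\,y},\qquad x\ne0 .
\]
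We show that $J(x)\,\Theta(x,\nabla\psi(x))$ has constant sign and zero integral over the unit sphere $S^2$.

\begin{lemma}\label{l:sign}
Either $\Theta\ge0$ everywhere or $\Theta\le0$ everywhere. If $J(x)>0$ and $x\times y\ne0$, then $\Theta(x,y)\ne0$.
\end{lemma}

\begin{proof}
Fix a plane $Z=\la^\perp$. The condition $R_\la u\in Z$ is a single linear equation, so it has a nonzero solution $u\in Z$. Let $v=R_\la u$. By \eqref{e:tangent}, $v\ne0$ and $\pd_v\psi(\alpha u)=0$ for all $\alpha\ne0$. Since $\pd_u\psi(u)>0$, the vectors $u,v$ form a basis of $Z$, and $u\times v=k\la$ with $k\ne0$.

Let $x=\alpha u+\beta v\ne0$, $y=\alpha'u+\beta'v$ and $\delta=\alpha\beta'-\alpha'\beta$. Then $x\times y=k\delta\la$. Also $\beta y=\beta'x-\delta u$, whence $\beta R_\la y=\beta'R_\la x-\delta v$. For $\beta\ne0$, \eqref{e:tangent} now yields
\begin{equation}\label{e:Theta}
 \Theta(x,y)=-k\delta^2q(x),\qquad q(x)=\frac{\pd_v\psi(x)}\beta .
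\end{equation}
If $\alpha=0$, then $q(x)=\psi(x)/\beta^2>0$. If $\alpha\ne0$, then
\[
 q(x)=\int_0^1\pd_v^2\psi(\alpha u+s\beta v)\,ds\ge0,
\]
with strict inequality when $J(x)>0$. With this expression for $q$, the formula $\Theta=-k\delta^2q$ extends to $\beta=0$ by continuity.

This proves the second assertion. It also shows that, on pairs of vectors from any one plane, $\Theta$ takes positive values or negative values, but not both. The planes of each kind form an open set, and the space of planes is connected. So only one kind occurs.
\end{proof}

\begin{lemma}\label{l:stokes}
$\displaystyle\int_{S^2}J(x)\,\Theta(x,\nabla\psi(x))\,dx=0$.
\end{lemma}

\begin{proof}
Fix $p,\la\in\R^3$. The field $x\mapsto\ip px^2e^{-\psi(x)}R_\la x$ decays exponentially, so its divergence has zero integral. By \eqref{e:R} and $\tr R_\la=0$, this says that
\[
 \int_{\R^3}\ip px\ip p{R_\la x}\,e^{-\psi(x)}\,dx=\frac12\int_{\R^3}\ip px^2\ip\la x\,h(x)\,e^{-\psi(x)}\,dx .
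\]
Evaluating the left side by \eqref{e:norm}, we get
\begin{equation}\label{e:S}
 \ip p{R_\la p}=\ip\la{\nabla S(p)},\qquad\text{where }\ S(p)=\frac16\int_{\R^3}\ip px^3h(x)\,e^{-\psi(x)}\,dx
\end{equation}
is a cubic form in $p$.

The field $p\times\nabla S(p)$ is the curl of $-S(p)\,p$. By Stokes' formula it has zero flux through the closed parametrized surface $p=\nabla\psi(x)$, $x\in S^2$. The differential of this parametrization is the Hessian of $\psi$, which maps $x^\perp$ to itself with determinant $J(x)$. So the vector area element is $J(x)\,x\,dx$, and
\[
 \int_{S^2}J(x)\,\ip x{p\times\nabla S(p)}\,dx=0,\qquad p=\nabla\psi(x).
\]
Finally, \eqref{e:S} with $\la=x\times p$ gives
\[
 \ip x{p\times\nabla S(p)}=\ip{x\times p}{\nabla S(p)}=\ip p{R_{x\times p}\,p}=\Theta(x,p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
Lemmas~\ref{l:zero} and~\ref{l:line} cover the degenerate cases. In the non-degenerate case, Lemmas~\ref{l:sign} and~\ref{l:stokes} show that $x\times\nabla\psi(x)=0$ on the open cone $\{J>0\}$. This cone is not empty. Indeed, if $x_0$ minimizes $\psi$ on $S^2$, then $\psi(x)\ge\psi(x_0)|x|$ with equality at $x_0$, and comparing Hessians gives $J(x_0)>0$.

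So the polynomial field $x\times N(x)$ vanishes on a nonempty open set, hence everywhere. Thus $\nabla\psi$ is radial, and $\psi$ is a constant multiple of $|x|$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
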